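\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sR}{\mathscr R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rH}{\mathrm H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\mathcal H}
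\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Supp}{Supp}

\title{An exact criterion for generic vanishing on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a connected algebraic group $G$ act transitively on a proper variety $X$, in any characteristic. We determine the complexes $K$ on $X$ such that $K\otimes g_*L$ has no cohomology above the middle degree, for every perverse sheaf $L$ and generic $g\in G$. It suffices to test Schubert cells, twisted by local systems from the abelian factor of $X$, and the $i$-th jump locus then has codimension at least $i$ in $G$. This removes the smoothness hypotheses from the theorems of Sch\"urmann--Simpson--Wang and Rai--Shuddhodan, and replaces affineness by the optimal condition. On a flag variety we also treat arbitrary pairs $(K,L)$: the best codimension bound is unchanged when both are degenerated to Schubert-constructible complexes.
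\end{abstract}

\section{Introduction}

Let $G$ be a connected algebraic group acting transitively on a proper variety $X$. Take affine subvarieties $W,Z\subset X$, with $W$ smooth, and a perverse sheaf on $Z$. Sch\"urmann--Simpson--Wang \cite{SSW} showed over $\mathbb C$ that a generic intersection $gW\cap Z$ has cohomology in a single degree, if supports are compact towards the boundary of $gW$ and arbitrary towards that of $Z$. Rai--Shuddhodan \cite{RS} obtained this in every characteristic, for actions with smooth orbit maps, by proving that a Radon transform from $Z$ to $G$ is $t$-exact. We remove both smoothness assumptions, and we replace affineness by a condition which is necessary as well as sufficient.

Earlier results on generic translates, going back to Beilinson \cite{Bei} and Katz \cite{Kat}, deduce vanishing from affineness through Artin's theorem. More is known about twists by characters on an abelian variety. There Schnell \cite{Schn} characterized perversity over $\mathbb C$ by the codimensions of the jump loci. The codimension estimates were reproved by Bhatt--Schnell--Scholze \cite{BSS}, and extended to positive characteristic by Esnault--Kerz \cite{EK} for arithmetic sheaves and by Roy Choudhury--Shuddhodan \cite{RCS} in general. We use them for the abelian factor of $X$. Most of our work concerns the other factor, a flag variety.

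The idea is to translate a sheaf generically and then let it flow along a dominant cocharacter. The nearby cycles are constructible along Schubert cells, just as a generic initial ideal is Borel-fixed, and our result is similar in spirit to the theorem of Bayer--Stillman on regularity \cite{BS}. Vanishing passes to the limit for formal reasons. The difficulty is to come back, since the limit loses cohomology in positive characteristic. We do this by averaging a degeneration of the diagonal of $X\times X$ over $G$, which produces the Springer sheaf.

Several ingredients come from representation theory. Without the generic translation, the limit is the geometric Jacquet functor of Emerton--Nadler--Vilonen \cite{ENV}; see also \cite{AM}. Its relation with averaging is studied for Harish-Chandra and character sheaves in \cite{BFO,CYD,GIT}, and we borrow a transversality argument from Chen--Yom Din \cite{CYD}. Our use of the Springer sheaf follows the inversion of the horocycle transform in \cite{MV}.

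\subsection{Summary of main results}

The base field $k$ is algebraically closed, sheaves have coefficients in a field $\Lambda$, and $n=\dim X$. The stabilizers may be non-reduced. After changes which do not affect \'etale cohomology (\S\ref{sec:structure}), we have
\[
G=A\times H,\qquad X=A\times Y,
\]
where $A$ is an abelian variety and $Y$ is a flag variety of a semisimple group $H$.

\begin{nota}
For $K,L\in D^b_c(X)$ and $g\in G(k)$, put
\[
\rH^i_g(K,L):=\rH^{i-n}(X,K\otimes g_*L),\qquad
G_i(K,L):=\{g\mid \rH^i_g(K,L)\neq0\}.
\]
Let $h^i(K,L)$ be the dimension of $\rH^i_g(K,L)$ for general $g$. These groups are the stalks, in degree $i-\dim G$, of a complex $\sR(K,L)$ on $G$.
\end{nota}

\begin{thm}[see Theorem \ref{thm:criterion}]\label{thm:intro-criterion}
For $K\in D^b_c(X)$ the following are equivalent.
\begin{enumerate}[(a)]
\item For every Schubert cell $C\subset Y$, every local system $E$ on $A$, and general $h\in H$,
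\[
\rH^i_c(A\times hC,K\otimes E)=0\qquad\text{for } i>-\codim C.
\]
\item For every perverse sheaf $L$ on $X$, one has $h^i(K,L)=0$ for $i>0$.
\item For every perverse sheaf $L$ on $X$ and every $i$, one has $\codim_G G_i(K,L)\geq i$.
\end{enumerate}
\end{thm}

We say that such a $K$ is \emph{of Artin type}. On a flag variety, (a) is a finite list of conditions. A perverse sheaf on $\bP^n$ is of Artin type exactly when it has no cohomology in positive degrees (Example \ref{ex:projective}).

\begin{cor}[see Corollary \ref{cor:vanishing}]\label{cor:intro-vanishing}
Let $K$ and $L$ be perverse sheaves on $X$ such that $K$ and the Verdier dual $\bD L$ are of Artin type. Then $\sR(K,L)$ is perverse. Hence
\begin{enumerate}[(i)]
\item $G_i(K,L)=\emptyset$ for $i<0$;
\item $\dim G_i(K,L)\leq\dim G-i$ for $i\geq0$;
\item $(-1)^n\chi(X,K\otimes g_*L)\geq0$ for general $g$.
\end{enumerate}
This applies to $K=f_*K'$ and $L=\phi_!L'$ whenever $f:Z\to X$ and $\phi:W\to X$ are quasi-finite, $Z$ and $W$ are affine, and $K'$ and $L'$ are perverse.
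\end{cor}

Theorem 1.1.2 of \cite{RS} is the case where $W$ and the orbit maps are smooth and $L'=\Lambda[\dim W]$. The last sentence of the corollary needs only a small change in their argument; the substance lies in the implication (a)$\Rightarrow$(c) above.

On a flag variety we can treat an individual pair, with no hypothesis on either member. Write $\amp F$ for the smallest interval containing the degrees in which a complex $F$ has perverse cohomology.

\begin{thm}[see Theorem \ref{thm:amplitude}]\label{thm:intro-amplitude}
Let $X$ be a flag variety of a semisimple group $G$. There is a $t$-exact conservative functor $K\mapsto\ini K$, from $D^b_c(X)$ to the complexes with constant cohomology sheaves on the orbits of a Borel subgroup $B$, such that for all $K,L\in D^b_c(X)$,
\[
\amp\sR(K,L)=\amp\sR(\ini K,\ini L).
\]
Moreover $h^i(K,L)\geq h^i(\ini K,\ini L)$ for all $i$, with equality in characteristic zero.
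\end{thm}

The complex $\sR(\ini K,\ini L)$ is lisse along the Bruhat cells. The best codimension bound for $(K,L)$ is therefore given by finitely many cohomology groups:
\[
\max_i\bigl(i-\codim G_i(K,L)\bigr)
=\max\bigl\{i-\codim B\sigma B\bigm| \rH^i_\sigma(\ini K,\ini L)\neq0\bigr\},
\]
where $\sigma$ runs over representatives of the Weyl group.

The sign in Corollary \ref{cor:intro-vanishing} also improves to a lower bound. For a Schubert cell $C$, let $C^\vee$ be the Poincar\'e dual cell, and put $e_C(K)=(-1)^{\codim C}\chi(gC,K)$ for general $g$.

\begin{cor}[see Corollary \ref{cor:lower}]
On a flag variety, under the hypotheses of Corollary \ref{cor:intro-vanishing}, all $e_C(K)$ and $e_C(L)$ are non-negative, and for general $g$,
\[
(-1)^n\chi(X,K\otimes g_*L)\geq\sum_C e_C(K)\,e_{C^\vee}(L).
\]
\end{cor}

In characteristic zero this is an equality, which is known from \cite{Schu} and \cite{AMSS}.

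Section \ref{sec:examples} rules out two natural strengthenings. The jump loci of \cite{RS} agree with ours over a dense open subset of $G$, and outside it they can have codimension one in arbitrarily high degree. In positive characteristic, $h^i(\ini K,\ini L)=0$ does not imply $h^i(K,L)=0$. Section \ref{sec:arithmetic} gives a consequence for trace functions.

\section{Notation and preliminaries}

We fix a prime $\ell\neq\operatorname{char}k$. The field $\Lambda$ is finite of characteristic $\ell$ or algebraic over $\bQ_\ell$. (The finite coefficient rings allowed in \cite{RS} reduce to fields by d\'evissage.) Schemes are separated of finite type, a \emph{sheaf} on $V$ is an object of $D(V):=D^b_c(V,\Lambda)$, functors are derived, and Tate twists are omitted. For $C\subset V$ locally closed, $\Lambda_C$ is the constant sheaf extended by zero.

We use the following facts freely. For an affine morphism $f$, the functor $f_*$ is right $t$-exact and $f_!$ is left $t$-exact (Artin vanishing); both are $t$-exact if $f$ is also quasi-finite \cite[4.1.1--4.1.3]{BBDG}. External products and shifted smooth pullbacks are $t$-exact, and shifted pullback along a smooth surjection with connected fibres preserves simple perverse sheaves \cite[\S4.2]{BBDG}. We also use the K\"unneth formula for $f_!$ and $f_*$, and generic base change \cite[Th.\ finitude]{SGA45}. Euler characteristics with and without supports agree by \cite{Lau}, combined with Brauer lifting when $\Lambda$ is finite.

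\subsection{Proper homogeneous spaces}\label{sec:structure}

Replacing $G$ by its image in $\operatorname{Aut}(X)$ does not change the codimensions of the jump loci. By the structure theorem \cite{SdS}, we then have $G=A\times H$ and $X=A\times H/P$, with $A$ abelian, $H$ semisimple, and $P$ a possibly non-reduced parabolic subgroup scheme. The map $H/P_{\rm red}\to H/P$ is a finite universal homeomorphism. Base change along it preserves categories of \'etale sheaves, affineness and quasi-finiteness. We therefore assume from now on that $X=A\times Y$ with $Y=H/P_{\rm red}$. The orbit maps are then smooth.

\subsection{Nearby cycles}

A \emph{family} on $V$ is a sheaf on $\Gm\times V$; the coordinate on $\Gm$ is $t$. A family is \emph{constant} if it is pulled back from $V$, and \emph{unipotent} if it is an iterated extension of constant families. Let $\psi:D(\Gm\times V)\to D(V)$ be the full nearby cycles functor at $t=0$. We need the following properties; see \cite[XIII, 2.1]{SGA7}, \cite[\S4]{Ill} and \cite[Th.\ finitude]{SGA45}.
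\begin{enumerate}[(N1)]
\item $\psi[-1]$ is $t$-exact and commutes with Verdier duality.
\item Let $h:\bA^1\times V\to\bA^1\times V'$ be a morphism over $\bA^1$, with fibre $h_0$ at $0$. If $h$ is smooth, then $h_0^*\psi\simeq\psi h^*$. For any $h$ there is an \emph{exchange map} $h_{0!}\psi\to\psi h_!$. It is compatible with composition, and invertible when $h$ is proper.
\item $\psi$ commutes with external products over $\Gm$, and sends the constant family with fibre $F$ to $F$.
\end{enumerate}

\begin{lem}\label{lem:unipotent}
Let $h:V\to V'$ be a morphism over $k$.
\begin{enumerate}[(a)]
\item For a sheaf $F$ on $V$ and a family $\cF$ on a scheme $S$, the exchange map of $h\times1_S$ is invertible on $F\boxtimes\cF$. In particular, that of $h$ is invertible on unipotent families.
\item If $\cF$ is a unipotent family, then $\amp\psi\cF=\amp(\cF|_{t=1})$.
\end{enumerate}
\end{lem}

\begin{proof}
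For (a), compactify $h$ to reduce to an open immersion. By (N3), $\psi(h_!F\boxtimes\cF)$ has zero stalks on the boundary, which is what is needed. For (b), the simple constituents of the perverse cohomology sheaves of $\cF$ have the form $\Lambda[1]\boxtimes Q$. Both functors, shifted by $[-1]$, send such an object to $Q$.
\end{proof}

\section{A Radon transform in two variables}

\subsection{The Radon transform}

The map $\mu:G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is smooth of relative dimension $\dim G-n$.

\begin{defn}
For $K,L\in D(X)$, put
\[
\sR(K,L):=\pr_{G*}\,\mu^*(K\boxtimes L)[\dim G-n].
\]
If one argument is a sheaf on $S\times X$, the same formula gives a sheaf on $S\times G$. We say that $K$ is \emph{of Artin type} if $\sR(K,L)\in\pD^{\leq0}$ for every perverse sheaf $L$ on $X$.
\end{defn}

By proper base change, $\mathcal H^{i-\dim G}\sR(K,L)_g=\rH^i_g(K,L)$. Hence
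\begin{equation}\label{eq:support}
\sR(K,L)\in\pD^{\leq b}\iff \codim G_i(K,L)\geq i-b\ \text{ for all } i.
\end{equation}
Exchanging $K$ and $L$ pulls $\sR(K,L)$ back along $g\mapsto g^{-1}$. Since $\mu$ is smooth and $X$ is proper, $\bD\sR(K,L)\simeq\sR(\bD K,\bD L)$.

\subsection{The affine case}

Let $f:Z\to X$ and $\phi:W\to X$ be morphisms, and let $K'\in D(Z)$ and $L'\in D(W)$. Put $I_g=\{(z,w)\mid f(z)=g\phi(w)\}$, with projections $f_g:I_g\to W$ and $\phi_g:I_g\to Z$. Let $M_g$ be the restriction of $K'\boxtimes L'$ to $I_g$. The next proposition is the K\"unneth argument of \cite{RS}, with coefficients on both factors.

\begin{prop}\label{prop:affine}
\begin{enumerate}[(a)]
\item For general $g$,
\[
R\Gamma(X,f_*K'\otimes g_*\phi_!L')\simeq R\Gamma_c(W,f_{g*}M_g)\simeq R\Gamma(Z,\phi_{g!}M_g).
\]
The Euler characteristic of this complex is $\chi(I_g,M_g)$.
\item If $Z$ is affine, $K'\in\pD^{\leq0}(Z)$ and $M\in\pD^{\leq0}(S\times X)$, then $\sR(f_*K',M)\in\pD^{\leq0}$.
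\end{enumerate}
\end{prop}

\begin{proof}
The base changes of $X\times W$ and $Z\times X$ along $\mu$ are $G\times W$ and $G\times Z$. We have
\[
f_*K'\boxtimes\phi_!L'\simeq(1\times\phi)_!(f\times1)_*(K'\boxtimes L')\simeq(f\times1)_*(1\times\phi)_!(K'\boxtimes L').
\]
Pull back along $\mu$, push forward to $G$, and apply generic base change. This gives (a). In the same way, smooth base change writes $\sR(f_*K',M)$ as the direct image of an object of $\pD^{\leq0}$ along the affine map $S\times G\times Z\to S\times G$. This gives (b).
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $K,L$ be perverse, with $K$ and $\bD L$ of Artin type. Then $\sR(K,L)$ is perverse, and (i)--(iii) of Corollary \ref{cor:intro-vanishing} hold. The hypotheses are satisfied by $f_*K'$ and $\phi_!L'$ if $Z,W$ are affine, $f,\phi$ are quasi-finite, and $K',L'$ are perverse.
\end{cor}

\begin{proof}
Both $\sR(K,L)$ and its dual lie in $\pD^{\leq0}$. A perverse sheaf on $G$ has no stalks in degrees below $-\dim G$, which gives (i). Then (ii) is \eqref{eq:support}, and (iii) follows. In the last assertion $f$ and $\phi$ are affine and quasi-finite, so $f_*K'$ and $\phi_!L'$ are perverse. Now apply Proposition \ref{prop:affine}(b) to $f_*K'$ and $\phi_*\bD L'$.
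\end{proof}

\section{The generic initial sheaf}\label{sec:initial}

In this section and the next, $G$ is semisimple and $X$ is a flag variety. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and a cocharacter $\lambda$ of $T$ which is positive on the roots of $U$. For $u\in U$ and $v\in U^-$, put
\[
u_t=\lambda(t)u\lambda(t)^{-1},\qquad v_t=\lambda(t)^{-1}v\lambda(t).
\]
These extend to morphisms on $\bA^1\times U$ and $\bA^1\times U^-$, with $u_0=v_0=1$.

\subsection{Cellular sheaves}

For $w\in X^T$, put $C_w=Uw$ and $C^w=U^-w$. Let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of $\Lambda[\dim C_w]$ from $C_w$. Define $\Delta^w$ and $\nabla^w$ likewise.

A sheaf is \emph{cellular} (for $B$) if its cohomology sheaves are constant on each $C_w$. These sheaves form the triangulated category generated by the $\Delta_w$, which does not change under an algebraically closed extension of $k$. Call a sheaf \emph{invariant} under a group if its pullbacks by the action and by the projection are isomorphic. A $U$-invariant sheaf is cellular, since $U\to C_w$ has a section. In particular $\nabla_w$ is cellular, and cellular sheaves are stable under duality.

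For any $K\in D(X)$, let $\mathsf a_w(K)$ and $\mathsf b_w(K)$ be the graded vector spaces $\rH^\bullet_g(K,\Delta^w)$ and $\rH^\bullet_g(K,\nabla^w)$, for general $g$. By Proposition \ref{prop:affine}(a),
\[
\mathsf a_w(K)=R\Gamma_c(gC^w,K)[-\codim C^w],\qquad
\mathsf b_w(K)=R\Gamma(gC^w,K)[-\codim C^w].
\]
Both have Euler characteristic $e_{C^w}(K)$.

\begin{lem}\label{lem:orthogonal}
For $g\in BB^-$, the spaces $\rH^\bullet_g(\nabla_{w'},\Delta^w)$ and $\rH^\bullet_g(\Delta_{w'},\nabla^w)$ are $\Lambda$ in degree $0$ if $w=w'$, and vanish otherwise. A cellular sheaf $N$ is an iterated extension of the sheaves $\mathsf a_w(N)\otimes\nabla_w$, and also of the sheaves $\mathsf b_w(N)\otimes\Delta_w$.
\end{lem}

\begin{proof}
By equivariance the spaces do not depend on $g\in BB^-$. They are concentrated in degree $0$ by Corollary \ref{cor:vanishing}. Their dimension is $|\chi(C_{w'}\cap C^w)|$, which is the number of $T$-fixed points in the intersection. The stratification by cells writes $N$ as an iterated extension of graded multiples of the $\nabla_w$, one for each $w$, and likewise for the $\Delta_w$. The first assertion identifies the multiplicities.
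\end{proof}

\subsection{Construction and properties}

\begin{defn}
Let $V$ be a $G$-scheme, and let $\alpha:\Gm\times G\times V\to V$ be the smooth map $(t,g,x)\mapsto g\lambda(t)x$. Let $\bar\eta$ be a geometric generic point of $G$. The \emph{generic initial sheaf} of $F\in D(V)$ is
\[
\ini F:=\psi(\alpha^*F)|_{\bar\eta\times V}.
\]
\end{defn}

Amplitudes and generic stalks are insensitive to extension of the base field, so we suppress $\bar\eta$. By (N1), the functor $\ini$ is $t$-exact. By (N2) and (N3), it commutes with smooth pullback and proper direct image along equivariant maps, and with external product by a sheaf on a scheme with trivial action. Letting $G$ act on itself by left translation, we obtain
\begin{equation}\label{eq:in-radon}
\ini\sR(K,L)\simeq\sR(\ini K,L).
\end{equation}

\begin{lem}\label{lem:rank}
Let $V$ be smooth and connected. In each degree, the generic stalk of $\ini F$ has dimension at most that of $F$. Equality holds if $\operatorname{char}k=0$, or if $V$ is a flag variety of $G$.
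\end{lem}

\begin{proof}
We may assume that $F$ is perverse. Consider the Milnor fibre of $\bA^1\times G\times V$ at the generic point of $t=0$. It is the spectrum of an algebraic extension $\Omega$ of the function field, and $\Omega$ is algebraically closed in characteristic zero. The generic stalk of $\ini F$ is the Galois cohomology of $\Omega$ with values in the generic stalk of $F$. Since $\ini F$ is perverse, only the invariants contribute. This proves the inequality and the first case of equality.

Let $V$ be a flag variety, with open cell $C_w$. Then $(t,g,x)\mapsto(t,g\lambda(t)x)$ extends to a map $\bA^1\times G\times C_w\to\bA^1\times V$, equal to $gw$ at $t=0$. It is smooth because the orbit maps are. By (N2), the restriction of $\psi(\alpha^*F)$ to $G\times C_w$ is the pullback of $F$ along $(g,x)\mapsto gw$. The generic stalks therefore agree.
\end{proof}

\begin{prop}\label{prop:initial}
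For $K\in D(X)$, the sheaf $\ini K$ is cellular, and
\[
\mathsf a_w(\ini K)\simeq\mathsf a_w(K),\qquad \mathsf b_w(\ini K)\simeq\mathsf b_w(K).
\]
If $K\neq0$, then $\ini K\neq0$.
\end{prop}

\begin{proof}
We have $\alpha(t,g,ux)=\alpha(t,gu_t,x)$. Apply (N2) to the two smooth maps sending $(t,u,g,x)$ to $(t,g,ux)$ and to $(t,gu_t,x)$. As $u_0=1$, we find that $\ini K$ is $U$-invariant, hence cellular.

The sheaves $\sR(K,\Delta^w)$ and $\sR(K,\nabla^w)$ are pulled back from $G/B^-$. By Lemma \ref{lem:rank} for $G/B^-$, their generic stalks are unchanged by $\ini$. Together with \eqref{eq:in-radon}, this gives the two isomorphisms.

Let $K\neq0$ have support of dimension $d$. Schubert classes span the Chow group, so some $\overline{C^w}$ of codimension $d$ has non-zero intersection number with the $d$-dimensional part of $\Supp K$. For general $g$, the set $g\overline{C^w}\cap\Supp K$ is then finite and non-empty. By a dimension count it lies in $gC^w$, and in a dense open subset of $\Supp K$ where no stalk vanishes. Thus $\mathsf a_w(K)\neq0$.
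\end{proof}

We may therefore regard $\ini K$ as a sheaf on $X$ over $k$. For the group $G\times G$ and the cocharacter $(\lambda,\lambda)$, property (N3) gives
\begin{equation}\label{eq:in-product}
\ini(K\boxtimes L)\simeq\ini K\boxtimes\ini L.
\end{equation}

\begin{lem}\label{lem:cellular}
If $N$ is cellular for some Borel subgroup $B'$, then $\amp\sR(K,N)=\amp\sR(\ini K,N)$ for every $K\in D(X)$.
\end{lem}

\begin{proof}
The sheaf $\sR(K,N)$ is an iterated extension of pullbacks from $G/B'$. Hence every simple constituent of its perverse cohomology is such a pullback. By Proposition \ref{prop:initial} for $G/B'$, the $t$-exact functor $\ini$ kills none of them. Now use \eqref{eq:in-radon}.
\end{proof}

\section{Degeneration of the diagonal}

We now remove the hypothesis on $N$ from Lemma \ref{lem:cellular}. The transform of $(K,L)$ can be expressed as that of $K\boxtimes L$ against the diagonal, and we show that the diagonal may be replaced by a cellular sheaf.

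\subsection{The limit of the diagonal}

Write points of $X\times X$ as $(y,x)$. Let $\cK$ be the family $\Lambda_\Gamma[n]$, where $\Gamma=\{(t,y,x)\mid y=\lambda(t)x\}$, and put
\[
\delta:=\cK|_{t=1},\qquad \cD:=\psi\cK.
\]
Both sheaves are perverse and self-dual. The closure of $\Gamma$ is the familiar degeneration of the diagonal to a union of products of Schubert varieties \cite{Bri}. The maps $(y,x)\mapsto(u_ty,ux)$ and $(y,x)\mapsto(vy,v_tx)$ preserve $\Gamma$. By (N2), $\cD$ is $U$-invariant in $x$ and $U^-$-invariant in $y$. It is therefore cellular for $B^-\times B$.

The family $\cK$ is an iterated extension of the families $\cK_w:=\cK\otimes\Lambda_{X\times C^w}$.

\begin{lem}\label{lem:kernel}
One has $\psi\cK_w\simeq\cD\otimes\Lambda_{X\times C^w}$. The sheaf $\cD$ is an iterated extension of the sheaves $\Delta^w\boxtimes\nabla_w$.
\end{lem}

\begin{proof}
We argue as in \cite[\S4]{CYD}. For fixed $x$, the map $U^-\times U\to X$, $(v,u)\mapsto vu^{-1}x$, is smooth. Indeed the $U$-orbits are the $B$-orbits, their orbit maps are smooth, and $\operatorname{Lie}U^-+\operatorname{Lie}B=\operatorname{Lie}G$. It follows that
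\[
\beta:\bA^1\times U\times U^-\times X^2\to\bA^1\times X^2\times X,\qquad
(t,u,v,y,x)\mapsto(t,u_ty,ux,vx)
\]
is smooth. The family $\beta^*(\cK\boxtimes\Lambda_{C^w})$ is the pullback of $\cK_w$ by the projection. Apply (N2) and (N3), and restrict to $u=v=1$. This proves the first assertion.

The family $\pr_{1!}\cK_w$ is constant with fibre $\Lambda_{C^w}[n]$. Since $\pr_1$ is proper, we get
\[
\pr_{1!}(\cD\otimes\pr_2^*\Delta^w)[-n]\simeq\Delta^w.
\]
Stratifying the second factor by the $C_w$ writes $\cD$ as an iterated extension of sheaves $F_w\boxtimes\nabla_w$. By Lemma \ref{lem:orthogonal}, the left side above is $F_w$.
\end{proof}

Put $m=\dim U$. Let $a,p:U^-\times X^2\to X^2$ be the action $(v,y,x)\mapsto(y,vx)$ and the projection, and put $\Av=a_!p^*[2m]$.

\begin{lem}\label{lem:average}
The family $\Av\cK$ is unipotent, and the exchange map $\Av\cD\to\psi\Av\cK$ is an isomorphism.
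\end{lem}

\begin{proof}
It suffices to prove both statements for each $\cK_w$. The map
\[
\Gm\times U^-\times C^w\to\Gm\times C^w\times C^w,\qquad(t,v,x)\mapsto(t,\lambda(t)x,vx)
\]
is an affine space bundle. So $\Av\cK_w$ is a constant family, whose fibre is a shift of $\Delta^w\boxtimes\Delta^w$.

Consider the exchange map $\theta:\Av\psi\cK_w\to\psi\Av\cK_w$. By Lemma \ref{lem:kernel}, its source is extended by zero from $X\times C^w$. The source is also $U^-$-invariant in $x$. Hence both source and target lie in the image of the fully faithful functor $F\mapsto F\boxtimes\Delta^w$. As $\pr_{1!}(F\boxtimes\Delta^w)$ is a shift of $F$, it is enough to show that $\pr_{1!}\theta$ is invertible. Since $\pr_1$ is proper, $\pr_{1!}\theta$ is the exchange map of $\pr_1\circ a$ on $p^*\cK_w[2m]$. But $\pr_1\circ a=\pr_1\circ p$, and the exchange map of $p$ on $p^*\cK_w$ is invertible by Lemma \ref{lem:unipotent}(a).
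\end{proof}

We also need a variant of the Springer sheaf. Let $c:G\times U^-\to G$ be the map $(g,v)\mapsto gvg^{-1}$, and put $\cS=c_!\Lambda[\dim G+2m]$. Let $\mathbf 1$ be the skyscraper sheaf at the identity.

\begin{lem}\label{lem:springer}
There is a distinguished triangle $\mathbf 1\to\cS\to\cS'\to$ with $\cS'\in\pD^{\geq0}(G)$.
\end{lem}

\begin{proof}
We have $\bD\cS=c_*\Lambda[\dim G]$. Factor $c$ as the $B^-$-torsor $\tau:G\times U^-\to G\times^{B^-}U^-$ followed by a proper map $s$. The source of $s$ has dimension $2m$. By the Bruhat decomposition so does its fibre square over $G$, so $s$ is semismall.

The top cohomology of $B^-$ is one-dimensional, in degree $\dim T=\dim G-2m$. Hence $\tau_*\Lambda[\dim G]$ has ordinary cohomology in degrees $\leq-2m$, lisse of rank one in degree $-2m$. Semismallness gives $\bD\cS\in\pD^{\leq0}$. Since $s^{-1}(1)=G/B^-$ is simply connected,
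\[
\mathcal H^0(\bD\cS)_1=\rH^{2m}(G/B^-,\Lambda)\neq0.
\]
So there is a non-zero map $\bD\cS\to\mathbf 1$. It is surjective on $\pH^0$, because $\mathbf 1$ is simple, and its fibre therefore lies in $\pD^{\leq0}$. Now dualize.
\end{proof}

\subsection{Comparison of amplitudes}

In the next proposition, $\sR$ is formed for the action of $G^2$ on $X^2$.

\begin{prop}\label{prop:key}
For every scheme $S$ and every $M\in D(S\times X^2)$,
\[
\amp\sR(M,\delta)=\amp\sR(M,\cD).
\]
\end{prop}

\begin{proof}
For $N\in D(X^2)$, let $\nu(N)$ be the lowest degree in which $\sR(M,N)$ has perverse cohomology, or $+\infty$ if there is none. Since $\delta$ and $\cD$ are self-dual, it suffices to prove $\nu(\delta)=\nu(\cD)$ for all $M$.

\textbf{The inequality $\nu(\cD)\geq\nu(\delta)$.}
By (N2) and (N3), $\sR(M,-)$ commutes with $\psi$. The family $\sR(M,\cK)$ is the pullback of $\sR(M,\delta)$ along $(t,\gamma)\mapsto\gamma\cdot(\lambda(t),1)$, which is smooth of relative dimension one. The inequality follows from (N1).

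\textbf{The inequality $\nu(\delta)\geq\nu(\cD)$.}
For $\Phi\in D(G^2)$, let $\Phi\star N$ be the $!$-direct image of $\Phi\boxtimes N$ under the action map. By base change, $\sR(M,\Phi\star N)$ is the $!$-direct image of $\sR(M,N)\boxtimes\Phi$ along $(\gamma,\gamma')\mapsto\gamma\gamma'^{-1}$. This map is affine, so
\begin{equation}\label{eq:left-exact}
\nu(\Phi\star N)\geq\nu(N)\qquad\text{for }\Phi\in\pD^{\geq0}(G^2).
\end{equation}

Let $\Phi_0$ be the sheaf $\Lambda[\dim G]$ on the diagonal subgroup. Let $\Phi_1$ and $\Phi_2$ be the sheaves $\Lambda[2m]$ on $U^-\times1$ and $1\times U^-$. Thus $\Av=\Phi_2\star(-)$. The subvarieties $\{(gv,g)\}$ and $\{(g,gv)\}$ of $G^2$, for $g\in G$ and $v\in U^-$, coincide. Hence $\Phi_0\star\Phi_2\star N\simeq\Phi_0\star\Phi_1\star N$. As $\cD$ is $U^-$-invariant in $y$, we have $\Phi_1\star\cD\simeq\cD$. Therefore
\begin{equation}\label{eq:step1}
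\nu(\Phi_0\star\Av\cD)=\nu(\Phi_0\star\cD)\geq\nu(\cD).
\end{equation}

By Lemma \ref{lem:average}, the family $\sR(M,\Phi_0\star\Av\cK)$ is unipotent. By the same lemma and Lemma \ref{lem:unipotent}(a), its nearby cycles are $\sR(M,\Phi_0\star\Av\cD)$. So Lemma \ref{lem:unipotent}(b) gives
\begin{equation}\label{eq:step2}
\nu(\Phi_0\star\Av\delta)=\nu(\Phi_0\star\Av\cD).
\end{equation}

Finally, $\Phi_0\star\Av\delta$ is the $!$-direct image of $\Lambda[\dim G+2m+n]$ along $(g,v,x)\mapsto(gx,gvx)$. The substitution $x'=gx$ identifies it with $\cS\star\delta$, where $\cS$ is placed on $1\times G$. Lemma \ref{lem:springer} gives a triangle
\[
\sR(M,\delta)\to\sR(M,\cS\star\delta)\to\sR(M,\cS'\star\delta)\to.
\]
We may assume $\nu(\delta)<\infty$. By \eqref{eq:left-exact}, the third term lies in $\pD^{\geq\nu(\delta)}$. The first arrow is thus injective on perverse cohomology in degree $\nu(\delta)$, and $\nu(\delta)\geq\nu(\Phi_0\star\Av\delta)$. Combine this with \eqref{eq:step2} and \eqref{eq:step1}.
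\end{proof}

\begin{thm}\label{thm:amplitude}
For all $K,L\in D(X)$, one has $\amp\sR(K,L)=\amp\sR(\ini K,\ini L)$. Moreover $h^i(K,L)\geq h^i(\ini K,\ini L)$, with equality if $\operatorname{char}k=0$.
\end{thm}

\begin{proof}
The sheaf $\sR(K\boxtimes L,\delta)$ is the pullback of $\sR(K,L)[\dim G]$ along $(g,g')\mapsto gg'^{-1}$. It therefore has the amplitude of $\sR(K,L)$. Proposition \ref{prop:key}, Lemma \ref{lem:cellular} for $G^2$, and \eqref{eq:in-product} now give
\[
\amp\sR(K,L)=\amp\sR(K\boxtimes L,\cD)=\amp\sR(\ini K\boxtimes\ini L,\cD)=\amp\sR(\ini K,\ini L).
\]
For the second assertion, apply \eqref{eq:in-radon} and Lemma \ref{lem:rank} to each argument in turn.
\end{proof}

The cell $C_w$ is a translate of the cell dual to $C^w$. Filter $\ini K$ by the $\nabla_w$ and $\ini L$ by the $\Delta_w$. Lemma \ref{lem:orthogonal} and Proposition \ref{prop:initial} then give, for all $K$ and $L$,
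\begin{equation}\label{eq:euler}
\sum_i(-1)^ih^i(\ini K,\ini L)=\sum_Ce_C(K)\,e_{C^\vee}(L).
\end{equation}

\begin{cor}\label{cor:lower}
Let $K,L$ be perverse, with $K$ and $\bD L$ of Artin type. Then $e_C(K)\geq0$ and $e_C(L)\geq0$ for all $C$, and for general $g$,
\[
(-1)^n\chi(X,K\otimes g_*L)\geq\sum_Ce_C(K)\,e_{C^\vee}(L).
\]
\end{cor}

\begin{proof}
By Corollary \ref{cor:vanishing}, the spaces $\mathsf a_w(K)$, $\mathsf b_w(L)$ and $\rH^\bullet_g(K,L)$ are concentrated in degree $0$. So the left side is $h^0(K,L)$. By Theorem \ref{thm:amplitude} and \eqref{eq:euler}, the right side is $h^0(\ini K,\ini L)$, which is no larger.
\end{proof}

\section{The criterion}

\subsection{Abelian varieties}

For $K\in D(A\times S)$ and $L\in D(A\times S')$, let $K*L\in D(A\times S\times S')$ be the direct image of $K\boxtimes L$ under addition on $A$. In this subsection $S$ and $S'$ are points.

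We may take $\Lambda$ finite over $\bF_\ell$ or $\bQ_\ell$, and we allow finite extensions of it. In the first case put $R=\Lambda[[T_\ell A]]$. In the second put $R=\mathcal O[[T_\ell A]][1/\ell]$, where $\mathcal O\subset\Lambda$ is the ring of integers. The ring $R$ is regular, and its maximal ideals have residue fields finite over $\Lambda$.

The \emph{Mellin transform} $\cM(F)$ is the cohomology of $F$ twisted by the tautological rank one local system over $R$. It is a perfect complex, and its fibre at a maximal ideal is the cohomology of the corresponding twist of $F$ \cite[\S4]{EK}, \cite[\S2]{RCS}. By the K\"unneth formula and Poincar\'e duality, $\cM$ takes convolution to tensor product, and takes $\bD$ to $R\mathrm{Hom}_R(-,R)$ up to the inversion of $T_\ell A$. The deep input is \cite[Theorem 1.4 and Corollary 1.5]{RCS}: for every perverse sheaf $Q$ on $A$,
\begin{equation}\label{eq:RCS}
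\codim\Supp\rH^i\cM(Q)\geq2i\qquad\text{for all } i\geq 0.
\end{equation}

Let $\mathfrak p$ be a generic point of $\Supp\cM(Q)$, of height $c$. Then $\cM(Q)_{\mathfrak p}$ has cohomology of finite length, so duality takes degree $i$ to degree $c-i$. Applying \eqref{eq:RCS} to $Q$ and $\bD Q$, we find that
\begin{equation}\label{eq:pure}
\cM(Q)_{\mathfrak p}\ \text{ is concentrated in degree } c/2.
\end{equation}
We need to know that the twisted transforms detect $Q$. For characteristic zero coefficients, compare \cite{Schn} over $\mathbb C$ and \cite{Wei} over finite fields.

\begin{lem}\label{lem:detect}
Let $Q\neq0$ be a perverse sheaf on $A$. After a finite extension of $\Lambda$, there is a rank one local system $E$ of finite order with $\cM(Q\otimes E)\neq0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be finite, and suppose there is no such $E$. Since $\pi_1(A)$ is abelian, we then have $R\Gamma(A,Q\otimes E)=0$ for all local systems $E$. Call a perverse sheaf with this property \emph{acyclic}. By Nakayama's lemma, it is equivalent that all $\cM(Q\otimes E)$ vanish. Subobjects and quotients of acyclic sheaves are acyclic. Indeed, if $Q'\subset Q$, then $\cM((Q/Q')\otimes E)\simeq\cM(Q'\otimes E)[1]$, and by \eqref{eq:pure} both sides are zero.

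Spread $(A,Q)$ out over a normal finitely generated subring of $k$, so that $Q$ is universally locally acyclic with non-zero perverse fibres \cite[\S6.1]{BBDG}. Local systems on a closed geometric fibre extend over the strict henselization, by properness. So the fibre of $Q$ there is acyclic. We may thus assume that $k=\overline{\bF}_q$, and that $Q$ is absolutely simple and defined over $\bF_q$.

Let $E$ be the rank one local system over $\Lambda[A(\bF_{q^r})]$ given by the Lang isogeny. The trace formula with these coefficients \cite[Rapport, 4.10]{SGA45}, applied to $Q\otimes E$, gives
\[
\sum_{x\in A(\bF_{q^r})}\operatorname{Tr}(\mathrm{Frob}_x\mid Q_{\bar x})\,[x]=0.
\]
So all Frobenius traces of $Q$ vanish. But on a dense open subset of its support, $Q$ comes from an absolutely irreducible representation, whose character is not zero. This contradicts Chebotarev's theorem.

Now let $\Lambda$ be $\ell$-adic. Choose an $\mathcal O$-lattice $Q_0$ whose reduction $\overline Q$ is perverse \cite[Appendix]{RCS}. After twisting by a Teichm\"uller lift, the first case gives $\cM(\overline Q)\neq0$. Localize the transform of $Q_0$, a perfect complex over $\mathcal O[[T_\ell A]]$, at a generic point of $\Supp\cM(\overline Q)$. Its reduction lies in one degree, by \eqref{eq:pure}. By Nakayama's lemma it therefore has a single cohomology module, which is non-zero and has no $\ell$-torsion. Hence $\cM(Q)\neq0$.
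\end{proof}

\begin{prop}\label{prop:abelian}
Let $K\in D(A)$ satisfy $\rH^i(A,K\otimes E)=0$ for all $i>0$ and all local systems $E$. Then $K*L\in\pD^{\leq0}$ for every $L\in\pD^{\leq0}(A)$.
\end{prop}

\begin{proof}
Let $Q=\pH^b(K*L)$ be the highest non-zero perverse cohomology sheaf. Rank one twists distribute over convolution and preserve the hypotheses. By Lemma \ref{lem:detect}, we may therefore assume that $\cM(Q)\neq0$. Take $\mathfrak p$ and $c$ as in \eqref{eq:pure}. By \eqref{eq:RCS}, the lower perverse cohomology contributes to $\cM(K*L)_{\mathfrak p}$ only in degrees below $b+c/2$. So this complex is non-zero in degree $b+c/2$.

On the other hand, $\cM(K)$ lies in degrees $\leq0$, since its fibres at maximal ideals do. By \eqref{eq:RCS}, $\cM(L)_{\mathfrak p}$ lies in degrees $\leq c/2$. The same then holds for their tensor product, and $b\leq0$.
\end{proof}

\subsection{The general case}

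We return to $G=A\times H$ and $X=A\times Y$. The notation of Section \ref{sec:initial} now refers to $H$ and $Y$. We write $\sR_H$ and $\sR_{H^2}$ for the transforms on $Y$ and $Y^2$, with $A$ as a parameter space where it occurs.

\begin{thm}\label{thm:criterion}
For $K\in D(X)$, each of the conditions (a), (b), (c) of Theorem \ref{thm:intro-criterion} holds if and only if $K$ is of Artin type.
\end{thm}

\begin{proof}
By \eqref{eq:support}, condition (c) says that $K$ is of Artin type, and it implies (b). Taking $L=E[\dim A]\boxtimes\Delta^w$ in (b) gives (a).

Assume (a), and let $L$ be perverse. Let $L^-$ be its pullback under inversion on $A$. The pullback of $\sR(K,L)[\dim H]$ along $(a,h,h')\mapsto(a,hh'^{-1})$ is $\sR_{H^2}(K*L^-,\delta)$. By Proposition \ref{prop:key}, we may replace $\delta$ by $\cD$. By Lemma \ref{lem:kernel}, it is then enough to prove that $K_w*L_w\in\pD^{\leq0}(A\times H^2)$ for each $w$, where
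\[
K_w=\sR_H(K,\Delta^w),\qquad L_w=\sR_H(L^-,\nabla_w).
\]
Proposition \ref{prop:affine}(b) gives $L_w\in\pD^{\leq0}(A\times H)$.

Let $E$ be a local system on $A$, and put $K_E=\pr_{Y*}(K\otimes E)$. Condition (a) says that every $\mathsf a_{w'}(K_E)$ lies in degrees $\leq0$. By Lemma \ref{lem:orthogonal} and Proposition \ref{prop:initial}, $\ini K_E$ is an iterated extension of sheaves $\nabla_{w'}[j]$ with $j\geq0$. It is therefore of Artin type. Lemma \ref{lem:cellular} now gives
\begin{equation}\label{eq:fibrewise}
\pr_{H*}(K_w\otimes E)=\sR_H(K_E,\Delta^w)\in\pD^{\leq0}(H).
\end{equation}

A sheaf on $A\times S$ lies in $\pD^{\leq0}$ if and only if, for each point $\xi$ of the scheme $S$, its geometric fibre at $\xi$ lies in $\pD^{\leq-\dim\xi}$. Here $\dim\xi$ is the dimension of the closure of $\xi$. Take $\xi\in H^2$, and let its two projections have dimensions $d_1$ and $d_2$. Then $\dim\xi\leq d_1+d_2$. As $A$ is proper, every local system on the geometric fibre $A_{\bar\xi}$ comes from $A$. So by \eqref{eq:fibrewise}, the fibre of $K_w[-d_1]$ satisfies the hypothesis of Proposition \ref{prop:abelian}. The fibre of $L_w[-d_2]$ lies in $\pD^{\leq0}$. Hence the fibre of $K_w*L_w$ lies in $\pD^{\leq-d_1-d_2}$, which is contained in $\pD^{\leq-\dim\xi}$.
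\end{proof}

\begin{rem}
A perverse sheaf $L$ has a finite left \v Cech resolution by sums of sheaves $j_!j^*L$, with $j$ the inclusion of an affine open subset. Condition (b) thus follows from its special case $L=\phi_!L'$ with $W$ affine. So the hypothesis on $K$ in Corollary \ref{cor:vanishing} is necessary even if one only asks for generic vanishing against perverse sheaves on affine subvarieties.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Beyond affine varieties}

\begin{example}\label{ex:projective}
A perverse sheaf $K$ on $\bP^n$ is of Artin type if and only if $\rH^i(\bP^n,K)=0$ for $i>0$. For necessity, take $L=\Lambda[n]$. Conversely, let $\iota:\Pi\to\bP^n$ be a general hyperplane, so that $K_1=\iota^*K[-1]\simeq\iota^!K[1]$ is perverse. There are exact sequences
\begin{gather*}
\rH^i(\bP^n\setminus\Pi,K)\to\rH^i(\Pi,K_1)\to\rH^{i+1}(\bP^n,K),\\
\rH^i(\Pi,K_1)\to\rH^i_c(\bP^n\setminus\Pi,K)\to\rH^i(\bP^n,K).
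\end{gather*}
By Artin vanishing and the hypothesis, the middle terms are zero for $i>0$. Condition (a) follows by induction on $n$.

Suppose now that $W,Z\subset\bP^n$ are smooth connected subvarieties whose inclusions are affine morphisms, and that neither has cohomology in degrees above its dimension. Then Corollary \ref{cor:vanishing} applies to their constant sheaves, and
\[
(-1)^{\dim W+\dim Z-n}\chi(gW\cap Z)\geq0\qquad\text{for general } g.
\]
For instance, either one may be the blow-up of $\bA^2$ at a point, embedded as an open subset of the cubic scroll. This surface contains a complete curve.
\end{example}

\subsection{Limits of the results}

In \cite{RS}, the jump locus $G_i(K')$ is defined by the groups $\rH^{i-n}_c(W,f_{g*}M_g)$, with $L'=\Lambda[\dim W]$. Remark 4.3.2 of that paper notes that the codimension bound for these loci might fail outside a dense open subset of $G$. It does fail, even when $W$ is a Schubert cell.

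\begin{example}
Fix $r\geq1$. Let $G=\mathrm{PGL}_{2r+2}$, and let $X$ be the variety of pairs $(x,l)$, with $x$ a point on a line $l\subset\bP^{2r+1}$. Use homogeneous coordinates $[z:x':s]$, with $x'\in k^{2r}$. Put $\kappa(x')=\sum_{j=1}^r x_jx_{r+j}$, and let $b$ be its polar form. Put $F=s-\kappa(x')$ on the chart $z=1$. Fix a hyperplane $\Pi$ and an affine chart $W_0\simeq\bA^{2r}$ of $\Pi$, and let
\[
W=\{(x,l)\mid x\in W_0,\ l\not\subset\Pi\},\qquad
Z=\{(x,l)\mid z\neq0,\ F(x)\neq0,\ dF_x|_l\neq0\}.
\]
Then $W\simeq\bA^{4r}$, and $Z$ is an affine open subset of $X$. Take $K'=\Lambda[\dim X]$. We claim that $G_{2r}(K')$ contains every $g$ for which $g\Pi$ is tangent to the affine quadric $F=0$ at a point of $gW_0$. These $g$ form a subset of codimension one.

The affine maps preserving $F$ act transitively on the quadric. So we may assume that $g\Pi=\{s=0\}$, with tangency at $x_0=[1:0:0]$. The line $l$ is spanned by $x$ and a vector $(\zeta,\xi,1)$, where $(\zeta,\xi)$ is defined modulo $(z,x')$. This makes $\rho:gW\to gW_0$ a vector bundle. The open subset $j:gW\cap Z\to gW$ is defined by
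\[
z\,\kappa(x')\,\Theta\neq0,\qquad \Theta=z^2-z\,b(x',\xi)+2\kappa(x')\zeta.
\]

Near a point with $x'\neq0$, choose a section $\varepsilon$ of $\rho$ with $\zeta=0$ and $b(x',\xi)=z$. Then $\Theta$ vanishes on $\varepsilon$. So $gW\cap Z$ misses $\varepsilon$ and is stable under the dilations centred on it. The contraction lemma \cite[Lemma 6]{Bra} gives $\rho_!j_*\Lambda\simeq\varepsilon^!j_*\Lambda=0$ there.

On the fibre over $x_0$ we have $\Theta=1$. Near that fibre, $j_*\Lambda$ is therefore the pullback of the direct image of $\Lambda$ from the cone $\{\kappa\neq0\}\subset\bA^{2r}$. It follows that
\[
\rH^i_c(gW,j_*\Lambda[4r])\simeq\rH^i(\{\kappa\neq0\},\Lambda).
\]
Now $\{\kappa\neq0\}\simeq\Gm\times\{\kappa=1\}$, and $\{\kappa=1\}$ is an affine space bundle over $\bA^r\setminus\{0\}$. So the group is non-zero for $i=2r$.
\end{example}

Next we show that, in characteristic $p>0$, the initial pair does not detect generic vanishing in each separate degree.

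\begin{example}
Let $X=\bP^2\times\bP^2$, let $Z=\{\sum x_jy_j=0\}$, and let $W$ be the graph of the Frobenius map. Take $K=\Lambda_Z[3]$ and $L=\Lambda_W[2]$. Each $gW\cap Z$ is a smooth plane curve $\sum a_{ij}x_ix_j^p=0$. Hence $h^{\pm1}(K,L)=1$ and $h^0(K,L)=p(p-1)$.

A general $\bP^i\times\bP^j$ meets $Z$ with Euler characteristic $(i+1)(j+1)-\min(i+1,j+1)$, and meets $W$ with Euler characteristic $\max(0,i+j-1)$. For the cell $\bA^i\times\bA^j$ the values are therefore $1-\delta_{ij}$ and $\delta_{i+j,2}$. The sum \eqref{eq:euler} equals $-2$. By Theorem \ref{thm:amplitude}, $h^{\pm1}(\ini K,\ini L)\leq1$, and only the degrees $-1,0,1$ occur. Thus $h^0(\ini K,\ini L)=0$.
\end{example}

\begin{rem}
The last question of \cite[\S2]{SSW} asks whether the sign statement holds for the Euler obstruction of an affine variety, in place of a perverse sheaf. The answer is no. In $\bP^2_{\mathbb C}$, take $W=\bA^2$, and let $Z$ be the dual curve of a smooth cubic with one smooth point removed. The dual curve is a sextic homeomorphic to the cubic. It has nine cusps, each with Euler obstruction $2$. For general $g$ we get $\chi(gW\cap Z,\mathrm{Eu})=-7+9=2$, whereas the proposed inequality requires a value $\leq0$.
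\end{rem}

\section{An arithmetic corollary}\label{sec:arithmetic}

\subsection{A stratified Weil bound}

Let $k=\overline{\bF}_q$ and $\Lambda=\overline{\bQ}_\ell$. Suppose that the action and two perverse sheaves $K,L$ are defined over $\bF_q$, with trace functions $t_K$ and $t_L$. The following extends \cite[Corollary 4.4.1]{RS} to arbitrary $L$ and to all translates.

\begin{cor}
Suppose that $K$ and $L$ are mixed of weights $\leq0$, and that $K$ satisfies condition (a) of Theorem \ref{thm:intro-criterion}. There are a constant $c$ and closed subsets $G\supset F_1\supset F_2\supset\cdots$, with $\codim F_j\geq j$, such that
\[
\Bigl|\sum_{x\in X(\bF_{q^r})}t_K(gx)\,t_L(x)\Bigr|\leq c\,q^{r(j-n)/2}
\]
for all $r\geq1$, all $j\geq0$, and all $g\in G(\bF_{q^r})$ outside $F_{j+1}$.
\end{cor}

\begin{proof}
Let $F_j$ be the closure of $\bigcup_{i\geq j}G_i(K,L)$. Theorem \ref{thm:criterion} bounds its codimension. Up to sign, the sum is the alternating trace of Frobenius on the groups $\rH^i_g(K,L)$, and only those with $i\leq j$ are non-zero. They have weights $\leq i-n$ by \cite[3.3.1]{Del}. Their dimensions are bounded because $\sR(K,L)$ is constructible.
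\end{proof}

\begin{thebibliography}{BBDG}
\small
\bibitem[AM]{AM} N. Abe and Y. Mieda, \emph{A remark on the geometric Jacquet functor}, arXiv:1003.3725.
\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023).
\bibitem[BS]{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987).
\bibitem[Bei]{Bei} A. Beilinson, \emph{On the derived category of perverse sheaves}, in Lecture Notes in Math. 1289 (1987).
\bibitem[BBDG]{BBDG} A. Beilinson, J. Bernstein, P. Deligne and O. Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100, 2nd ed. (2018).
\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg and V. Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).
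\bibitem[BSS]{BSS} B. Bhatt, C. Schnell and P. Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018).
\bibitem[Bra]{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[Bri]{Bri} M. Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser (2005).
\bibitem[CYD]{CYD} T.-H. Chen and A. Yom Din, \emph{A formula for the geometric Jacquet functor and its character sheaf analogue}, Geom. Funct. Anal. 27 (2017).
\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[ENV]{ENV} M. Emerton, D. Nadler and K. Vilonen, \emph{A geometric Jacquet functor}, Duke Math. J. 125 (2004).
\bibitem[EK]{EK} H. Esnault and M. Kerz, \emph{\'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, Selecta Math. 27 (2021).
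\bibitem[GIT]{GIT} R. Gonin, A. Ionov and K. Tolmachov, \emph{On a $t$-exactness property of the Harish-Chandra transform}, arXiv:2412.07146.
\bibitem[Ill]{Ill} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem[Kat]{Kat} N. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. 6 (1993).
\bibitem[Lau]{Lau} G. Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).
\bibitem[RS]{RS} A. Rai and K. V. Shuddhodan, \emph{Generic vanishing on homogeneous spaces in arbitrary characteristic}, arXiv:2507.13452.
\bibitem[RCS]{RCS} A. Roy Choudhury and K. V. Shuddhodan, \emph{Artin vanishing along the $\ell$-adic tower of an abelian variety}, arXiv:2609.35404.
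\bibitem[SdS]{SdS} C. Sancho de Salas, \emph{Complete homogeneous varieties: structure and classification}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[Schn]{Schn} C. Schnell, \emph{Holonomic $D$-modules on abelian varieties}, Publ. Math. IH\'ES 121 (2015).
\bibitem[Sch\"u]{Schu} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in Singularities in geometry, topology, foliations and dynamics, Birkh\"auser (2017).
\bibitem[SSW]{SSW} J. Sch\"urmann, C. Simpson and B. Wang, \emph{A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells}, Compos. Math. 161 (2025); arXiv:2303.13833.
\bibitem[SGA4$\frac12$]{SGA45} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569 (1977).
\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340 (1973).
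\bibitem[Wei]{Wei} R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties over finite fields}, Math. Ann. 365 (2016).
\end{thebibliography}

\end{document}
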